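\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ome}{\Omega}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{A short proof of uniqueness for constant mean curvature graphs over a
strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a graph of nonzero constant mean curvature over a strip of
$\R^2$ is determined by its boundary values, which are only assumed to be
continuous. This contains the two uniqueness theorems of L.~Mazet for the
solutions of P.~Collin and R.~L\'opez. The proof uses a comparison with a
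hemisphere and an area-preserving flow.
\end{abstract}

\section*{Introduction}

A function $u$ on a domain $\Ome\subset\R^2$ defines a graph of constant mean
curvature $H>0$, with respect to the upward normal, when
\begin{equation*}
\label{cmc}
\Div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=2H.
\tag{CMC}
\end{equation*}
Throughout the paper, solutions belong to
$C^2(\Ome)\cap C^0(\overline{\Ome})$.

On bounded domains, the Dirichlet problem for \eqref{cmc} was studied by
J.~Serrin \cite{Se} and J.~Spruck \cite{Sp}, and uniqueness for continuous
data follows from the maximum principle. On a strip, P.~Collin \cite{Co} and
R.~L\'opez \cite{Lo} constructed solutions whose boundary values may grow
arbitrarily fast, and uniqueness becomes a question about the behaviour at
infinity.

P.~Collin and R.~Krust \cite{CK} showed that two distinct solutions with the
same boundary values have an unbounded difference. By combining this with a
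height estimate, L.~Mazet \cite{Ma2} obtained uniqueness for data of
controlled oscillation. He then proved in \cite{Ma3} that the solutions of
Collin and L\'opez are unique. His proof relies on these two results, on the
construction of a maximal and a minimal solution, on cylinders and nodoids as
barriers, and on the theory of lines of divergence \cite{Ma1}; the two families
are handled separately. We give a single elementary proof that needs none of
these tools. It also makes no use of the shape of the boundary data, so it
gives a comparison principle on every strip (Theorem \ref{main}).

The proof has two steps. First, a comparison with a hemisphere shows that any
height reached by a solution $u$ is almost reached by the other solution $v$
along a whole path that crosses the strip nearby. Next, we follow the flow of
the divergence-free vector field obtained by subtracting the two equations.
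The difference $u-v$ is nondecreasing along the orbits, and the paths of the
first step force an orbit to advance slowly once $u-v$ is large. The orbits
turn out to be too slow for the flow to preserve area.

Section \ref{statement} recalls the existence results and Mazet's theorem, and
states our result. Section \ref{height} contains the first step and Section
\ref{uniqueness} the second one.

\section{The Dirichlet problem on a strip}
\label{statement}

From now on $\Ome=\R\times(-l,l)$, with coordinates $(x,y)$. A continuous
function $f:\R\to\R$ gives the boundary data $\phi_f(x,\pm l)=f(x)$. Equation
\eqref{cmc} is known to have a solution with these data in the two following
situations.
\begin{enumerate}
\item (P.~Collin \cite{Co}; see also A.~N.~Wang \cite{Wa}.) The half-width is
$l=1/(2H)$ and $f$ is convex.
\item (R.~L\'opez \cite{Lo}.) For some $t>0$, the half-width is $l=h_t(H)$ and
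$f$ satisfies a uniform $\rho_t(H)$-circle under condition.
\end{enumerate}
In the second case, the notation is that of \cite{Ma3}:
$$
\rho=\rho_t(H)=\sqrt{t^2+t/H},\qquad
h_t(H)=\int_t^{\rho}\frac{H(\rho^2-r^2)}{\sqrt{r^2-H^2(\rho^2-r^2)^2}}\,\dd r.
$$
The condition on $f$ asks that, for each point of its graph, some closed disk
of radius $\rho$ meet the epigraph of $f$ exactly at that point.

\begin{thm*}[L.~Mazet, \cite{Ma3}]
In each of the cases 1 and 2, equation \eqref{cmc} has only one solution on
$\Ome$ with boundary value $\phi_f$.
\end{thm*}

We obtain this theorem by applying the next one to the pairs $(u,v)$ and
$(v,u)$.

\begin{thm}\label{main}
Let $H>0$ and $l>0$, and let $u$ and $v$ solve \eqref{cmc} on
$\Ome=\R\times(-l,l)$. If $u\le v$ on $\partial\Ome$, then $u\le v$ on $\Ome$.
\end{thm}

For $\lambda>0$, the function $q\mapsto u(\lambda q)/\lambda$ solves
\eqref{cmc} on a strip, with $\lambda H$ in place of $H$. So \emph{we assume in
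the rest of the paper that $H=2$}. We write
$$
W_u=\sqrt{1+|\nabla u|^2},\qquad X_u=\frac{\nabla u}{W_u},
$$
and the equation becomes $\Div X_u=4$.

Besides calculus and the basic theory of ordinary differential equations, we
use two classical facts.
\begin{itemize}
\item[(A)] In a closed rectangle, a path from the left side to the right side
meets every path from the bottom side to the top side (see \cite{Mae}).
\item[(B)] The flow of a divergence-free $C^1$ vector field on an open subset
of $\R^2$ preserves area (Liouville's theorem).
\end{itemize}

\section{A height estimate along paths}
\label{height}

We call \emph{crossing} a continuous path in $\overline{\Ome}$, not necessarily
injective, that joins the line $y=-l$ to the line $y=l$.

Crossings on which a solution is bounded below already appear in the proof of
Proposition 3 in \cite{Ma2}. They are obtained there by pushing a sphere
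through the graph, and the bound involves the minimum of the boundary data over
an interval. The bound we need involves the value at a single point. We get it
from a barrier with infinite slope along its boundary, a classical device (see
R.~Finn \cite{Fi} and J.~Serrin \cite{Se}).

\begin{lem}\label{one}
Let $u$ solve \eqref{cmc} on $\Ome$ and let $P=(a,b)\in\Ome$. There is a
crossing contained in $\{|x-a|\le1\}$ on which $u>u(P)-2$.
\end{lem}

\begin{proof}
Let $D$ be the closed unit disk with center $C=(a,b-1)$, so that $P$ is its
highest point. For $q\in D$, put $h(q)=-\sqrt{1-|q-C|^2}$. Then $h\ge-1$ and
$h(P)=0$. In the interior of $D$ we have $X_h(q)=q-C$, so $\Div X_h=2$.

The set $K=D\cap\overline{\Ome}$ is compact and convex. Let $U$ be the
connected component of
$$
\{q\in K\,|\,u(q)-h(q)>u(P)-1\}
$$
that contains $P$. It is open in $K$ and path connected, and $u>u(P)-2$ on $U$.
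Let $Q$ be a maximum point of $u-h$ on $\overline{U}$. Since
$(u-h)(Q)\ge u(P)$, the point $Q$ belongs to $U$. Thus $Q$ is a local maximum
point of $u-h$ on $K$. We claim that $Q\notin\Ome$.

Suppose that $Q\in\Ome$ is interior to $D$. At $Q$ we then have
$\nabla u=\nabla h$ and $\nabla^2u\le\nabla^2h$. Now
$\Div X_u=\tr(A\nabla^2u)$, where the matrix $A=(I-X_u\otimes X_u)/W_u$ is
positive definite and depends only on $\nabla u$. This gives
$4=\Div X_u\le\Div X_h=2$, which is false.

Suppose that $Q\in\Ome\cap\partial D$. When we move from $Q$ towards $C$ by a
small distance $s$, the function $-h$ increases by $\sqrt{2s-s^2}$ while $u$
changes by $O(s)$. So $u-h$ increases, which is again impossible.

Hence $Q\in\partial\Ome$. As $y\le b<l$ on $D$, the point $Q$ lies on $y=-l$,
and a path in $U$ joins $P$ to this line. The same argument with $C=(a,b+1)$
joins $P$ to the line $y=l$. Together, the two paths form the required
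crossing.
\end{proof}

The boundary values now allow us to pass from one solution to the other.

\begin{lem}\label{two}
Let $u$ and $v$ be as in Theorem \ref{main} and let $P=(a,b)\in\Ome$. There is
a crossing contained in $\{|x-a|\le2\}$ on which $v>u(P)-4$.
\end{lem}

\begin{proof}
Let $Q\in\partial\Ome$ be an end-point of the crossing given by Lemma
\ref{one}. We have $v(Q)\ge u(Q)>u(P)-2$. By continuity, $v(P')>u(P)-2$ at some
point $P'\in\Ome$ with the same abscissa as $Q$. It remains to apply Lemma
\ref{one} to $v$ at $P'$.
\end{proof}

\section{The uniqueness of solutions}
\label{uniqueness}

In this section we prove Theorem \ref{main}. We put $w=u-v$ and assume, for a
contradiction, that the open set $\Ome^+=\{w>0\}\subset\Ome$ is not empty.

\subsection{Preliminaries}

The vector field $Z=X_u-X_v$ is of class $C^1$ on $\Ome$, with $\Div Z=0$ and
$|Z|\le2$. The arguments of \cite{CK} and \cite{Ma3} estimate its flux; we
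shall look at its orbits instead. We need three inequalities:
\begin{equation}\label{pointwise}
Z\cdot\nabla w\ge|Z|^2,\qquad Z\cdot\nabla v\le1,\qquad Z\cdot\nabla u\ge-1.
\end{equation}
The first one is well known (see V.~M.~Miklyukov \cite{Mi}, J.-F.~Hwang
\cite{Hw} and \cite{CK}). To check it, write $\nabla w=W_uX_u-W_vX_v$, so that
$$
Z\cdot\nabla w=\frac{W_u+W_v}{2}\,|Z|^2
+\frac{W_u-W_v}{2}\left(|X_u|^2-|X_v|^2\right).
$$
Here $W_u,W_v\ge1$, and the last term is nonnegative because $|X|^2=1-W^{-2}$
increases with $W$. For the second inequality, we have
$$
Z\cdot\nabla v=X_u\cdot\nabla v-\frac{|\nabla v|^2}{W_v}
\le W_v-\frac{W_v^2-1}{W_v}=\frac{1}{W_v}\le1.
$$
The third one follows by exchanging $u$ and $v$ in this computation.

Consider the forward orbit of $Z$ that starts at a point $P\in\Ome^+$. By
\eqref{pointwise}, it stays in $\{q\in\overline{\Ome}\,|\,w(q)\ge w(P)\}$. This
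set is closed in $\R^2$ and does not meet $\partial\Ome$. Since the speed is at
most $2$, the orbit stays in a compact subset of $\Ome$ during any bounded time
interval, so it exists for all $t\ge0$. The flow $\Phi_t:\Ome^+\to\Ome^+$ is
therefore defined for all $t\ge0$. Each $\Phi_t$ is a diffeomorphism onto its
image, and it preserves area by (B).

\subsection{Asymptotic behaviour of the orbits}

Let $p(t)=(x(t),y(t))$, $t\ge0$, be any orbit in $\Ome^+$. We write $u(t)$,
$v(t)$ and $w(t)$ for the values of the three functions at $p(t)$. Then
\eqref{pointwise} reads
\begin{equation}\label{orbit}
w'\ge|p'|^2,\qquad v'\le1,\qquad u'\ge-1.
\end{equation}
The main observation is that the orbit needs a long time to advance when $w$ is
large.

\begin{lem}\label{slow}
If $0\le t_1<t_2$ and $|x(t_2)-x(t_1)|\ge4$, then $w(t_1)<4+t_2-t_1$.
\end{lem}

\begin{proof}
Let $a=(x(t_1)+x(t_2))/2$ and choose $t\in[t_1,t_2]$ with $x(t)=a$. Some subarc
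of $p|_{[t_1,t_2]}$ lies in the rectangle $[a-2,a+2]\times[-l,l]$ and joins its
two vertical sides. By (A), this subarc meets the crossing that Lemma \ref{two}
gives for $P=p(t)$. So there is $s\in[t_1,t_2]$ with
$$
u(t)-v(s)<4.
$$
If $t\le s$, then $v(t)\ge v(s)-(s-t)$ by \eqref{orbit}, so $w(t)<4+s-t$. If
$s\le t$, then $u(s)\le u(t)+(t-s)$ by \eqref{orbit}, so $w(s)<4+t-s$. Since
$w$ is nondecreasing along the orbit, the lemma follows in both cases.
\end{proof}

When $w$ is not large, the first inequality of \eqref{orbit} controls the
motion. We thus get a sublinear bound which is the same for all orbits.

\begin{lem}\label{sublinear}
For every integer $n\ge1$ and every $T\in[0,n^3]$, we have
$$
|x(T)-x(0)|\le7n^2.
$$
\end{lem}

\begin{proof}
Let $\tau$ be the first time in $[0,T]$ at which $w\ge n+4$, with $\tau=T$ if
there is no such time. Since $w(0)>0$, we have $w(\tau)-w(0)\le n+4\le5n$. By
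the Cauchy--Schwarz inequality and \eqref{orbit},
$$
|x(\tau)-x(0)|^2\le\tau\int_0^\tau|p'|^2\,\dd t
\le\tau\,\big(w(\tau)-w(0)\big)\le5n^4.
$$
Hence $|x(\tau)-x(0)|\le3n^2$.

If $\tau<T$, divide $[\tau,T]$ into $n^2$ equal intervals. Each such interval
$[t_1,t_2]$ has length at most $n$, so $w(t_1)\ge n+4\ge4+t_2-t_1$. Lemma
\ref{slow} then gives $|x(t_2)-x(t_1)|<4$. Summing, we get
$|x(T)-x(\tau)|\le4n^2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We conclude with the counting argument of Poincar\'e's recurrence theorem. A
general version of it for infinite measures is given by S.~Kryzhevich and
E.~Stepanov in \cite[Proposition 4.1]{KS}.

Follow a vertical segment from a point of $\Ome^+$ up to the first zero of $w$.
By the mean value theorem, this segment contains a point $P=(a,b)\in\Ome^+$
where $\nabla w\neq0$. The map $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$ is injective,
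so $Z(P)\neq0$, and \eqref{orbit} gives $w(\Phi_1(P))>w(P)$. By continuity,
there are a number $c$ and an open disk $B\subset\Ome^+$, with center $P$ and
radius at most $1$, such that
$$
w<c\ \text{ on }B,\qquad w>c\ \text{ on }\Phi_1(B).
$$
As $w$ is nondecreasing along the orbits, $\Phi_k(B)$ is disjoint from $B$ for
every integer $k\ge1$. Applying the injective maps $\Phi_j$, we see that the
sets $\Phi_1(B),\Phi_2(B),\dots$ are pairwise disjoint.

All these sets have the same area as $B$. By Lemma \ref{sublinear}, the first
$n^3$ of them lie in the rectangle $\{|x-a|\le7n^2+1,\ |y|\le l\}$. Therefore
$$
n^3\area(B)\le4l\,(7n^2+1)
$$
for every $n\ge1$, which is false for large $n$. So $\Ome^+$ is empty, that is,
$u\le v$ on $\Ome$. \qed

\begin{rem*}
The hypothesis $H>0$ enters only through Lemma \ref{one}. That lemma has no
analogue for minimal graphs, as the planes $u=My$ with $M$ large show.
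\end{rem*}

\end{document}
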